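\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\QI}{QI}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Refined Welschinger bounds and the carpenter's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any toric surface, the refined Welschinger lower bounds for the numbers of real rational curves are simultaneously sharp for all quantum indices within $w-2$ of the extreme ones, where $w$ is the lattice width of the Newton polygon.
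\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The quantum index of an oriented real curve in a toric surface is the signed area of the amoeba of one of its halves, divided by $\pi^2$. G. Mikhalkin \cite{Mi} proved that, for curves meeting the toric divisors only at real points, it is a half-integer in $[-A,A]$, where $A$ is the area of the Newton polygon. He also proved that the rational curves with a given quantum index $\kap$ and given boundary conditions, counted with signs in the manner of Welschinger \cite{We}, yield a number $W^\kap$ that does not depend on these conditions. I. Itenberg and E. Shustin \cite{IS1} extended the construction to arbitrary tangency orders and to genera one and two. Thus, the actual number $R^\kap$ of curves always satisfies
\begin{equation}\label{e-bound}R^\kap\ge|W^\kap|,\end{equation}
and one asks whether this bound is attained.

For $\kap=\pm A$ the curves are simple Harnack curves, and a rational Harnack curve is determined by its boundary points (see \cite{KO}). The next, submaximal, value of the index was studied by T. Pasquer \cite{Pa} with the help of Mikhalkin's construction of real curves from tropical ones. The paper \cite{Pa} leaves open the subsequent values of the index, as well as the case of positive genus.

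We settle the sharpness question for any fixed number of steps below the maximum, as soon as the Newton polygon is wide enough. Let $w$ be its lattice width and put
\begin{equation}\label{e-gamma}\gamma=w-\frac{w^2}{2A}.\end{equation}
One always has $\gamma>w-2$, and $\gamma=d-1$ for plane curves of degree $d$. We obtain the following.
\begin{enumerate}
\item[(A)] For every Newton polygon and all tangency orders, there is a nonempty open set of boundary conditions for which no rational curve has $A-\gamma<|\kap|<A$. Hence, all the bounds \eqref{e-bound} in this range vanish and are attained at once. The same gap occurs for maximal curves of any genus whose boundary points lie on one oval. See Proposition \ref{p-gap}.
\item[(B)] For plane curves of degree $d\ge3$ with full contact to one coordinate line, the gap in (A) is the largest possible. The next bound equals $d^2$, and it is attained for the same boundary conditions. See Proposition \ref{p-next}.
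\end{enumerate}
Some restriction on $\kap$ is necessary, since \eqref{e-bound} is not always sharp (Remark \ref{r-nonsharp}). We do not determine all the indices for which it is.

The conditions in (A) are not close to a tropical limit: on each toric divisor, all the prescribed points are near the same point. The quantum index is the area enclosed by a polygonal line, Mikhalkin's index diagram. We regard this line as a linkage and the boundary conditions as a load on it, and we observe that a curve balances this load by stresses of one sign along the diagonals. The carpenter's rule theorem of Connelly, Demaine and Rote \cite{CDR} then excludes all simple non-convex diagrams, whereas a non-simple diagram loses at least $\gamma$ in area.

Section \ref{sec2} contains the definitions and the known facts that we use. Statements (A) and (B) are treated in Sections \ref{sec3} and \ref{sec4}. Both rely on the exclusion of simple non-convex diagrams, which is proved in Section \ref{sec5}.

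\section{Quantum index and refined invariants}\label{sec2}

\subsection{Oriented curves and their index diagrams}\label{sec21}
A closed polygonal line $\Pi$ with vertices $p_0,p_1,\dots,p_m=p_0$ and nonzero edges $p_j-p_{j-1}$ has the signed area
$$\Area(\Pi)=\frac12\sum_{j=1}^m\det(p_{j-1},p_j).$$
We call $\Pi$ {\it simple} if its natural parametrization by a circle is injective. Straight angles are allowed. Rearranging the edges of $\Pi$ by increasing argument, we get the boundary of a convex polygon $P(\Pi)$, possibly a segment.

A {\it degree} is a sequence $\Delta=(v_1,\dots,v_m)$ of nonzero vectors in $\Z^2$ that span $\R^2$ and sum to zero. Let $P$ be the convex polygon formed by these vectors; up to a rotation by $\pi/2$, it is the Newton polygon. Denote by $A$ its Euclidean area and by
$$w=\min_{u\in\Z^2\setminus\{0\}}\Big(\max_{p\in P}\det(u,p)-\min_{p\in P}\det(u,p)\Big)$$
its lattice width, and define $\gamma$ by \eqref{e-gamma}. The inequality $A\ge\frac38w^2$ of \cite{FM} gives $\gamma\ge w-\frac43$.

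By an {\it oriented curve} of degree $\Delta$ and genus $g$ we mean the following data:
\begin{itemize}
\item a smooth connected projective real curve $C$ of genus $g$ whose real part consists of $g+1$ ovals $O_0,\dots,O_g$;
\item the closure $S$ of one of the two components of $C\setminus C(\R)$, which is a sphere with $g+1$ holes;
\item distinct points $t_1,\dots,t_m\in O_0$ and a pair $\varphi=(x,y)$ of real rational functions on $C$, without zeros and poles outside these points, such that $(\ord_{t_j}x,\ord_{t_j}y)=v_j$.
\end{itemize}
Oriented curves are considered up to isomorphism and up to the sign changes $(x,y)\mapsto(\pm x,\pm y)$. Put $\Log\varphi=(\log|x|,\log|y|)$. The {\it moments} and the {\it quantum index} of the curve are
$$\mu_j=\lim_{t\to t_j}\det(v_j,\Log\varphi(t)),\qquad \QI=\frac1{\pi^2}\int_Sd\log|x|\wedge d\log|y|.$$
The moment $\mu_j$ determines, up to sign, the point where the branch at $t_j$ meets the toric divisor. The vector $\mu=(\mu_1,\dots,\mu_m)$ satisfies the Menelaus condition $\sum_j\mu_j=0$. We write $\|\mu\|=\max_j|\mu_j|$.

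Renumber the pairs $(t_j,v_j)$ so that the points $t_j$ follow the boundary orientation of $O_0\subset\partial S$, and let $I_j\subset O_0$ be the open arc from $t_j$ to $t_{j+1}$, $j\in\Z/m$. The ovals $O_1,\dots,O_g$ generate $H_1(S)$, and $x,y$ have constant signs on each of them. Hence, the harmonic map
\begin{equation}\label{e-theta}\theta=(\theta_1,\theta_2)=-\frac1\pi(\arg x,\arg y)\end{equation}
has a single-valued bounded branch on $S\setminus\{t_1,\dots,t_m\}$. It is constant on each of $O_1,\dots,O_g$, it takes a constant value $p_j\in\Z^2$ on $I_j$, and $p_j-p_{j-1}=v_j$. The closed polygonal line $\Pi$ with the vertices $p_j$ is the {\it index diagram} of \cite[Section 4]{Mi}. As shown there,
\begin{equation}\label{e-area}\QI=\Area(\Pi).\end{equation}
Indeed, the real part of the identity $d\log x\wedge d\log y=0$ gives $\QI=\int_Sd\theta_1\wedge d\theta_2$. Now remove small half-discs centered at the points $t_j$ and apply the Stokes formula: the images of the half-circles tend to the edges of $\Pi$.

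\subsection{Refined invariants}\label{sec22}
Denote by $R^\kap(\Delta,\mu)$ the number of oriented curves of genus zero, degree $\Delta$ and quantum index $\kap$ with the moments $\mu$. The map $(x,y)\mapsto(x^2,y^2)$ identifies them with the curves of degree $2\Delta$ and quantum index $4\kap$ whose real branch lies in the closed positive quadrant and touches its boundary at prescribed points. The latter is the setting of \cite{IS1,Sh}. We use two known facts.
\begin{enumerate}
\item[(F1)] For generic $\mu$ subject to the Menelaus condition, the number $R^\kap(\Delta,\mu)$ is finite, and the curves that it counts carry signs $\pm1$ whose sum $W^\kap(\Delta)$ does not depend on $\mu$. See \cite[Section 5]{Mi} for primitive vectors $v_j$ and \cite[Section 3.2]{IS1} in general.
\item[(F2)] Suppose that $v_1,\dots,v_{m-1}$ are positive multiples of $(1,0)$ and $(0,1)$. Then $W^\kap(\Delta)$ equals, up to sign, the coefficient of $q^\kap$ in
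$$N_\Delta(q)=\sum_\Gamma\prod_{V}\big(q^{m_V/2}-q^{-m_V/2}\big).$$
Here $\Gamma$ runs over the rational tropical curves of degree $\Delta$ whose first $m-1$ ends lie on given generic lines, $V$ runs over the vertices of $\Gamma$, and $m_V$ is the Mikhalkin multiplicity of $V$. This is \cite[Proposition 3.2]{Sh}, a version of \cite[Theorem 5.9]{Mi}.
\end{enumerate}
Reversing the orientation shows that $R^{-\kap}(\Delta,\mu)=R^\kap(\Delta,\mu)$.

\section{A gap below the maximal quantum index}\label{sec3}

We first estimate the area of a non-simple diagram. The last step of the argument is the convex-geometric form of the Hodge index computation that usually accompanies Reider's theorem.

\begin{lemma}\label{l-width}
Let $\Pi$ be a non-simple closed polygonal line whose edges are the vectors of a degree $\Delta$ taken in some order. Then $|\Area(\Pi)|\le A-\gamma$.
\end{lemma}

\begin{proof}
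{\bf(1)} We claim that any non-simple closed polygonal line $\Pi$ with $m\ge3$ edges, not necessarily lattice ones, can be cut at a point into two closed lines $\Pi_1,\Pi_2$, each having fewer than $m$ edges and containing a whole edge of $\Pi$.

If two consecutive edges have opposite directions, let $\Pi_1$ consist of the shorter of them and of the part of the other that retraces it, and let $\Pi_2$ be the rest. Otherwise, the parametrization of $\Pi$ is injective on every pair of consecutive edges. Cut the parametrizing circle at two points with the same image. These points do not lie in one edge or in two consecutive edges, so each of the two arcs contains a whole edge. That edge is absent from the other arc, and the claim follows.

In both cases
\begin{equation}\label{e-split}\Area(\Pi)=\Area(\Pi_1)+\Area(\Pi_2),\qquad P(\Pi)=P(\Pi_1)+P(\Pi_2),\end{equation}
where the second sum is the Minkowski sum.

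\smallskip{\bf(2)} Next, we recall why $|\Area(\Pi)|\le\Area P(\Pi)$ for every closed polygonal line. We use induction on $m$, the case $m=2$ being trivial. Reversing the order of the edges changes the sign of the area, so it suffices to consider an order that maximizes $\Area(\Pi)$. Exchanging consecutive edges $e,e'$ changes the area by $-\det(e,e')$. Hence, this $\Pi$ never turns to the right. If it is simple, it is convex, and we have an equality. Otherwise, \eqref{e-split} and the induction hypothesis give
$$\Area(\Pi)\le\Area P(\Pi_1)+\Area P(\Pi_2)\le\Area P(\Pi).$$

\smallskip{\bf(3)} Now let $\Pi$ be as in the statement, and cut it as in part (1). Put $P_i=P(\Pi_i)$ and $A_i=\Area P_i$, where $A_1\le A_2$. By part (2), $|\Area(\Pi)|\le A_1+A_2$. Consider the mixed area
$$M(K,L)=\Area(K+L)-\Area K-\Area L$$
and the number
$$k=M(P_1,P)=2A_1+M(P_1,P_2)=A+A_1-A_2\le A.$$
The polygon $P_1$ contains a translate of a segment $[0,u]$ with $u\in\Delta$. By the monotonicity of the mixed area, $k\ge M([0,u],P)\ge w$. Minkowski's inequality reads $k^2\ge4A_1A$. Therefore,
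$$A-A_1-A_2=k-2A_1\ge k-\frac{k^2}{2A}\ge w-\frac{w^2}{2A},$$
since the function $k-k^2/(2A)$ increases for $k\le A$.
\end{proof}

\begin{proposition}\label{p-gap}
For every degree $\Delta$ there is $\eps>0$ such that any oriented curve of degree $\Delta$, of any genus, with $\|\mu\|<\eps$ satisfies
$$|\QI|=A\qquad\text{or}\qquad|\QI|\le A-\gamma.$$
In particular, for all $\mu$ with $\|\mu\|<\eps$,
\begin{equation}\label{e-sharp}R^\kap(\Delta,\mu)=|W^\kap(\Delta)|=0\qquad\text{whenever}\quad A-\gamma<|\kap|<A.\end{equation}
\end{proposition}

\begin{proof}
Take $\eps$ from Proposition \ref{p-simple} below. Then the index diagram is either simple and convex, or non-simple. In the former case its area is $\pm A$, and in the latter case Lemma \ref{l-width} applies. So, the first assertion follows from \eqref{e-area}. The set $\{\|\mu\|<\eps,\ \sum_j\mu_j=0\}$ contains generic vectors, and hence (F1) yields \eqref{e-sharp}.
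\end{proof}

\begin{remark}\label{r-gap}
(1) Exchanging two consecutive edges changes the area of the diagram by an integer, so $A-|\QI|\in\Z$. The range in \eqref{e-sharp} thus includes $1\le A-|\kap|\le w-2$ for every degree. It is $1\le A-|\kap|\le d-2$ for plane curves of degree $d$, and $1\le A-|\kap|\le\min(a,b)-1$ for curves of bidegree $(a,b)$ in $\mathbb P^1\times\mathbb P^1$.

(2) Let the vectors $v_j$ be primitive. By \cite[Theorem 5.9]{Mi}, the numbers $W^\kap(\Delta)$ are, up to signs, the coefficients of the product of $(q^{1/2}-q^{-1/2})^{m-2}$ and the Block--G\"ottsche invariant \cite{BG} with all constraints on the boundary. Hence, for $k<\gamma$, the coefficient of codegree $k$ in the latter invariant is $\binom{m-3+k}{k}$ times the leading one. For coefficients of small codegree in the case of interior constraints, see \cite{BJP}. The point of \eqref{e-sharp} is that the curves themselves, and not only their signed count, disappear.

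(3) The invariants of genus $g=1,2$ in \cite{IS1} count maximal curves of degree $2\Delta$ that meet the toric divisors only at given points of the boundary of the positive quadrant. These curves have one real branch in that quadrant and $g$ further branches passing through given points in other quadrants (see \cite[Section 2.1]{IS2}). Suppose that the latter quadrants have no common side with the positive one, as is the case for the quadrant $\{x<0,\,y<0\}$ of $\mathbb P^1\times\mathbb P^1$. Then all the boundary points lie on one oval. The index diagram is twice a polygonal line with the edges $\Delta$. By Proposition \ref{p-simple} and Lemma \ref{l-width}, for small moments and arbitrary interior points there are no such curves with $4(A-\gamma)<|\QI|<4A$. So, these bounds also vanish and are sharp. Our argument does not cover curves with boundary points on several ovals.
\end{remark}

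\section{The case of polynomial curves}\label{sec4}

Let $\Delta_d$ consist of $d$ vectors $(1,0)$, $d$ vectors $(0,1)$, and the vector $(-d,-d)$. Here $A=d^2/2$ and $\gamma=d-1$. An oriented rational curve of degree $\Delta_d$ is a pair of polynomials
$$x(t)=\alpha\prod_{i=0}^{d-1}(t-s_i),\qquad y(t)=\beta\prod_{j=0}^{d-1}(t-r_j),\qquad\alpha,\beta>0,$$
with $2d$ distinct numbered real roots, taken up to increasing affine changes of $t$. The half $S$ is the closed upper half-plane together with $\infty$. To prescribe the moments is to prescribe the numbers
$$a_i=\log|y(s_i)|,\qquad b_j=\log|x(r_j)|.$$

\begin{proposition}\label{p-next}
Let $d\ge3$ and $\kap=A-(d-1)$. Then, for all generic $\mu$ sufficiently close to zero,
$$R^\kap(\Delta_d,\mu)=|W^\kap(\Delta_d)|=d^2.$$
In particular, curves of this quantum index exist for all generic boundary conditions, and the number $\gamma$ in Proposition \ref{p-gap} cannot be increased for $\Delta_d$.
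\end{proposition}

\begin{proof}
{\bf(1)} We compute $|W^\kap(\Delta_d)|$ by means of the refined tropical vertex. For $k,l\ge1$, let $N_{k,l}$ be the polynomial in (F2) for the degree consisting of $k$ vectors $(1,0)$, $l$ vectors $(0,1)$, and $(-k,-l)$. Put $N_{1,0}=N_{0,1}=1$ and $N_{k,0}=N_{0,k}=0$ for $k>1$. In the algebra of formal series in the symbols $z^v$, $v\in\Z_{\ge0}^2$, with the product $z^uz^v=q^{\det(u,v)/2}z^{u+v}$, one has
\begin{equation}\label{e-vertex}\exp\big(z^{(1,0)}\big)\exp\big(z^{(0,1)}\big)=\prod_{\rho}\exp\Big(\sum_{l/k=\rho}\frac{N_{k,l}}{k!\,l!}\,z^{(k,l)}\Big),\end{equation}
where the slopes $\rho\in[0,\infty]$ decrease from left to right. This is the formula of Filippini and Stoppa \cite[Section 4]{FS}, which refines \cite[Theorem 2.8]{GPS}, taken modulo the squares of the parameters attached to the incoming lines and with these parameters rescaled by $q^{1/2}-q^{-1/2}$.

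Put $n_{k,l}=q^{-kl/2}N_{k,l}$. Comparing the coefficients of $z^{(k,l)}$ in \eqref{e-vertex}, we get
\begin{equation}\label{e-rec}1=\sum c\cdot\frac{k!\,l!}{\prod_ik_i!\,l_i!}\cdot q^{-E}\prod_{i=1}^hn_{k_i,l_i},\qquad E=\sum_{i<j}l_ik_j.\end{equation}
The sum is over the ordered decompositions of $(k,l)$ into nonzero vectors $(k_1,l_1),\dots,(k_h,l_h)$ with non-increasing slopes, and $1/c$ is the product of the factorials of the multiplicities of the slopes. The term with $h=1$ is $n_{k,l}$. If $k,l\ge1$ and $h\ge2$, then $l_1\ge1$ and $k_h\ge1$, so $E\ge1$. By induction, each $n_{k,l}$ is a polynomial in $q^{-1}$, and its constant term is $1$ when $k,l\ge1$.

Let $k=l=d$ and $h\ge2$. Then $l_1\ge\max(1,k_1)$, $k_1\le d-1$, and $E\ge l_1(d-k_1)$. Hence, $E\le d-1$ forces $(k_1,l_1)=(1,1)$ or $(d-1,d-1)$. In these cases all the slopes equal $1$, and $E\le d-1$ holds only for $h=2$. Each of the two resulting decompositions has $E=d-1$, $c=\frac12$, and the multinomial factor $d^2$. Thus, \eqref{e-rec} gives
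$$n_{d,d}=1-d^2q^{-(d-1)}+O(q^{-d}),$$
and $|W^\kap(\Delta_d)|=d^2$ by (F2). In view of (F1), it remains to prove that $R^\kap(\Delta_d,\mu)\le d^2$ for small $\mu$.

\smallskip{\bf(2)} The index diagram of a curve of degree $\Delta_d$ is a monotone lattice path from $(0,0)$ to $(d,d)$, closed up by the diagonal. By \eqref{e-area}, the difference $A-\QI$ is the number of pairs $(i,j)$ with $r_j<s_i$. Suppose that $\QI=\kap$ and that $\mu$ is small. The diagram is not convex, so it is non-simple by Proposition \ref{p-simple}. This means that the path passes through a point $(e,e)$ with $0<e<d$, which accounts for $e(d-e)$ pairs with $r_j<s_i$. Therefore, $e=1$ or $e=d-1$, and there are no other such pairs. In other words, for some $(i,j)$, the roots are ordered in one of the two ways
\begin{align}
&s_i<r_j<\{s_k\}_{k\ne i}<\{r_l\}_{l\ne j},\label{e-ord1}\\
&\{s_k\}_{k\ne i}<\{r_l\}_{l\ne j}<s_i<r_j.\label{e-ord2}
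\end{align}
Since $\sum_ka_k-\sum_lb_l=d\log(\beta/\alpha)$, the number
\begin{equation}\label{e-eta}\eta=a_i-b_j-\frac1d\Big(\sum_ka_k-\sum_lb_l\Big)=\log\frac{\prod_{l\ne j}|r_l-s_i|}{\prod_{k\ne i}|s_k-r_j|}\end{equation}
depends only on $\mu$ and $(i,j)$. It is positive in the case \eqref{e-ord1} and negative in the case \eqref{e-ord2}. So, for given $\mu$ and $(i,j)$, at most one of the two orders occurs. The substitution $(x(t),y(t))\mapsto(\pm y(-t),\pm x(-t))$ interchanges them. As there are $d^2$ pairs $(i,j)$, it suffices to show that, for small $\mu$, at most one curve satisfies \eqref{e-ord1} with $i=j=0$.

\smallskip{\bf(3)} Put $n=d-1\ge2$. From now on, $k$ and $l$ run over $1,\dots,n$. Normalize $t$ so that $s_1=0$ and $r_1=1$, and write
$$r_0=-\frac1\tau,\qquad s_0=-\frac{1+\sigma}\tau,\qquad\sigma,\tau>0.$$
The $2n$ unknowns $s_2,\dots,s_n,r_2,\dots,r_n,\sigma,\tau$ satisfy the $2n$ equations
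\begin{align}
(1+\tau s_k)\prod_l\frac{r_l-s_k}{r_l}&=e^{a_k-a_1},\qquad k\ge2,\label{e-1}\\
\frac{1+\sigma+\tau r_l}{1+\sigma+\tau}\prod_k\frac{r_l-s_k}{1-s_k}&=e^{b_l-b_1},\qquad l\ge2,\label{e-2}\\
\sigma\prod_l(1+\sigma+\tau r_l)-e^{a_0-a_1}\tau^n\prod_lr_l&=0,\label{e-3}\\
\prod_l(1+\sigma+\tau r_l)\prod_k(1+\tau s_k)^{-1}&=e^\eta.\label{e-4}
\end{align}
Together with $a_1$ and $b_1$, these unknowns determine the curve.

Consider a sequence of such curves with $\mu\to0$. For any matching of the indices $k$ with the indices $l$, formula \eqref{e-eta} represents $e^\eta$ as a product of the factors
$$\frac{r_l-s_0}{s_k-r_0}=1+\frac{\sigma+\tau(r_l-s_k)}{1+\tau s_k}>1.$$
Hence, each of these factors tends to $1$. Taking $k=l=1$, then $k=1$, and then $l=1$, we see that $\sigma$, $\tau$, $\tau r_l$ and $\tau s_k$ tend to zero. So, the product over $l$ in \eqref{e-1} tends to $1$. Its factors lie on the same side of $1$, and the first of them is $1-s_k$; thus, $s_k\to0$. In the same way, \eqref{e-2} gives $r_l\to1$.

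We have shown that, as $\mu\to0$, all the solutions in question approach the point $s_k=0$, $r_l=1$, $\sigma=\tau=0$. Since $n\ge2$, the left-hand sides of \eqref{e-1}--\eqref{e-4} have at this point the differentials
$$-n\,ds_k,\qquad n\,dr_l,\qquad d\sigma,\qquad n(d\sigma+d\tau),$$
which are linearly independent. The required uniqueness follows from the implicit function theorem.
\end{proof}

\begin{remark}\label{r-nonsharp}
The bound \eqref{e-bound} need not be sharp outside the above ranges. Let $\Delta$ consist of $(1,0)$, $(-1,-13)$, and the four vectors $(0,k)$, $k=1,2,3,7$. The curves are $x=t$, $y=\beta\prod_k(t-r_k)^k$, and generic moments determine $\beta$ and all $|r_k|$, leaving the signs of the $r_k$ free. The difference $A-\QI$ is the sum of those $k$ for which $r_k<0$. Hence, $R^{A-3}(\Delta,\mu)=2$ for every generic $\mu$. On the other hand, $N_\Delta(q)=q^A\prod_k(1-q^{-k})$, and so $W^{A-3}(\Delta)=0$ by (F2).
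\end{remark}

\section{Simple index diagrams and expansive motions}\label{sec5}

It remains to prove the statement used in Propositions \ref{p-gap} and \ref{p-next}.

\begin{proposition}\label{p-simple}
For every degree $\Delta$ there is $\eps>0$ with the following property: if an oriented curve of degree $\Delta$, of any genus, has a simple non-convex index diagram, then $\|\mu\|\ge\eps$.
\end{proposition}

\begin{proof}
The vectors of $\Delta$ have finitely many cyclic orders, so we may fix a simple non-convex diagram $\Pi$ and find $\eps$ depending only on $\Pi$. We keep the notation of Section \ref{sec21}.

\smallskip{\it Step 1.} Call a vertex of $\Pi$ a {\it corner} if its angle is not straight, and call the segment between two consecutive corners a {\it side}. There are at least four sides, since $\Pi$ is not convex. For velocities $\xi_a\in\R^2$ of the vertices $p_a$, put
$$X_{ab}=\langle p_a-p_b,\,\xi_a-\xi_b\rangle.$$
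This is half the derivative of $|p_a-p_b|^2$. We use the infinitesimal carpenter's rule theorem \cite[Theorem 3]{CDR}:

\smallskip
{\it The vertices of a simple non-convex polygon without straight angles can be given velocities such that $X_{ab}=0$ for all pairs of adjacent vertices and $X_{ab}>0$ for all other pairs of distinct vertices.}
\smallskip

Apply it to the corners of $\Pi$, and extend the velocities affinely along each side. We claim that $X_{ab}\ge0$ for all $a,b$, and that $X_{ab}>0$ unless $p_a$ and $p_b$ lie on a common side. Indeed, if $p=(1-s)p'+sp''$ lies on a side $[p',p'']$, then for any point $z$
$$|p-z|^2=(1-s)|p'-z|^2+s|p''-z|^2-s(1-s)|p'-p''|^2,$$
and the last term has zero derivative. Define the support of $p_a$ to be $\{p_a\}$ if $p_a$ is a corner, and the pair of endpoints of its side otherwise. Using the above identity twice, we express $X_{ab}$ as a combination, with positive coefficients, of the numbers $X_{a'b'}$, where $p_{a'}$ and $p_{b'}$ run over the supports of $p_a$ and $p_b$. So, $X_{ab}\ge0$, and the equality holds only if the corners in the union of the supports are pairwise adjacent. As there are at least four corners, they then belong to one side.

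In particular, $X_{j-1,j}=0$, that is, $\xi_j-\xi_{j-1}$ is orthogonal to $v_j$. Hence, there are numbers $\lambda_j\in\R$ such that
\begin{equation}\label{e-lambda}\langle\xi_j-\xi_{j-1},u\rangle=\lambda_j\det(v_j,u)\qquad\text{for all }u\in\R^2.\end{equation}
They are not all zero, since some $X_{ab}$ is positive.

\smallskip{\it Step 2.} Fix a conformal metric on $S$, and denote by $\partial_n$ the derivative along the inner normal. The integrals below do not depend on the metric. Call a bounded harmonic function on the interior of $S$ {\it admissible} if it has constant boundary values on each arc $I_a$ and on each of the ovals $O_1,\dots,O_g$, and if its flux through each of these ovals vanishes. By the Hopf lemma, a nonconstant admissible function cannot attain its supremum or infimum on $O_k$, $k\ge1$. Thus, the maximum principle holds for admissible functions with these ovals disregarded, both in $S$ and in subdomains of $S$ whose boundary contains some of these ovals and avoids the others.

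For each $a$, there is a unique admissible function $h_a$ equal to $1$ on $I_a$ and to $0$ on the other arcs. To construct it, add to the harmonic measure of $I_a$ a linear combination of the harmonic measures of $O_1,\dots,O_g$. The matrix of fluxes of the latter is, up to sign, their Gram matrix for the Dirichlet product, and so it is invertible. By the maximum principle, $0\le h_a\le1$ and $\sum_ah_a=1$. The components of the map \eqref{e-theta} are admissible, since their fluxes are proportional to the periods of $d\log|x|$ and $d\log|y|$. Hence,
\begin{equation}\label{e-poisson}\theta=\sum_ah_ap_a.\end{equation}

Near each $t_j$, choose a real local coordinate $z$ in which $S$ is given by $\operatorname{Im}z\ge0$. By the reflection principle, an admissible function is there a multiple of $\arg z$ plus a function harmonic in a full neighborhood of $0$. In particular, its radial derivative is bounded. Let $S^\delta$ be obtained from $S$ by removing the half-discs $|z|<\delta$, and put
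$$I_a^\delta=I_a\cap S^\delta,\qquad c^\delta_{ab}=\int_{I_a^\delta}\partial_nh_b.$$
In Green's formula for $h_a$ and $h_b$ on $S^\delta$, the ovals $O_1,\dots,O_g$ contribute zero and the half-circles contribute $O(\delta)$. Therefore,
\begin{equation}\label{e-sym}c^\delta_{ab}-c^\delta_{ba}=O(\delta).\end{equation}
If the arcs $I_a$ and $I_b$ are distinct and not adjacent, then $c_{ab}^\delta$ has a finite limit $c_{ab}=c_{ba}$ as $\delta\to0$. Moreover, $c_{ab}\ge0$, since $h_b\ge0$ vanishes on $I_a$.

\smallskip{\it Step 3.} We claim that
\begin{equation}\label{e-work}\sum_{j=1}^m\lambda_j\mu_j=-\pi\sum_{\{a,b\}}c_{ab}X_{ab},\end{equation}
where the sum is over the unordered pairs of distinct non-adjacent arcs. (In genus zero, the numbers $e^{-\pi c_{ab}}$ are the dihedral coordinates of \cite{Br}, and \eqref{e-work} is the familiar expression of a Koba--Nielsen product in these coordinates.)

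Let $t_j^\pm$ be the points $z=\pm\delta$ near $t_j$, so that $I_a^\delta$ goes from $t_a^+$ to $t_{a+1}^-$. Consider the sum
$$T^\delta=\sum_a\big\langle\xi_a,\ \Log\varphi(t_{a+1}^-)-\Log\varphi(t_a^+)\big\rangle.$$
Since $\Log\varphi(t_j^+)-\Log\varphi(t_j^-)\to0$, regrouping the terms and using \eqref{e-lambda}, we obtain
$$T^\delta=-\sum_j\big\langle\xi_j-\xi_{j-1},\ \Log\varphi(t_j^+)\big\rangle+o(1)=-\sum_j\lambda_j\mu_j+o(1).$$
On the other hand, by the Cauchy--Riemann equations, the derivative of $\Log\varphi$ along $O_0$ equals $-\pi\,\partial_n\theta$. By \eqref{e-poisson} and the relation $\sum_bc^\delta_{ab}=0$,
$$T^\delta=\pi\sum_a\sum_{b\ne a}c^\delta_{ab}\langle\xi_a,\,p_a-p_b\rangle.$$
In view of \eqref{e-sym}, the terms $(a,b)$ and $(b,a)$ together contribute $\pi c^\delta_{ab}X_{ab}+O(\delta)$. For adjacent arcs $X_{ab}=0$. Letting $\delta\to0$, we get \eqref{e-work}.

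\smallskip{\it Step 4.} Let four of the points $t_j$ divide $O_0$ into consecutive arcs $J_1,J_2,J_3,J_4$. Put
$$H_i=\sum_{I_a\subset J_i}h_a,\qquad C_{13}=\int_{J_1}\partial_nH_3,\qquad C_{24}=\int_{J_2}\partial_nH_4.$$
Thus, $C_{13}$ is the sum of the numbers $c_{ab}$ with $I_a\subset J_1$, $I_b\subset J_3$, and similarly for $C_{24}$. We show that, for any genus,
\begin{equation}\label{e-cond}\max(C_{13},C_{24})\ge\frac1{512}.\end{equation}

Contracting each of $O_1,\dots,O_g$ to a point turns $S^\delta$ into a disc. The map $(H_1-H_3,\,H_2-H_4)$ is continuous on this disc. For small $\delta$, its boundary values go once around the origin, close to the square with the vertices $(\pm1,0)$, $(0,\pm1)$. Hence, the map vanishes at some point $z_0$. Since $\sum_iH_i=1$, after a cyclic renumbering we may suppose that the functions $f=H_1$ and $h=H_3$ satisfy
$$f(z_0)=h(z_0)\ge\frac14.$$

Let $s\in(0,1)$ be a regular value of $f$ different from its values on $O_1,\dots,O_g$. The level set $L_s=\{f=s\}$ has no closed components. Indeed, $S$ is planar, so such a component would bound a domain together with some of these ovals, and $f$ would be constant by the maximum principle. By the local description in Step 2, $L_s$ is then a single arc joining the endpoints of $J_1$. Apply Green's formula to $f-s$ and $h$ on $\{f>s\}\cap S^\delta$, and let $\delta\to0$. This gives
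$$\int_{L_s}h\,|\nabla f|=(1-s)\,C_{13}.$$
By the coarea formula and the inequality $0\le h\le1$,
\begin{equation}\label{e-Y}Y:=\int_Sh^2|\nabla f|^2\le\int_Sh\,|\nabla f|^2=\frac{C_{13}}2.\end{equation}

The integral $Z=\int_Sf^2|\nabla h|^2$ is finite, since $f=O(|z|)$ and $|\nabla h|=O(|z|^{-1})$ near the endpoints of $J_3$. The function $f^2h$ vanishes on $O_0$ and is constant on each of the other ovals. So, integration by parts gives $\int_S\langle\nabla(f^2h),\nabla h\rangle=0$, that is,
$$Z=-2\int_Sfh\,\langle\nabla f,\nabla h\rangle\le2\sqrt{YZ}.$$
Thus, $Z\le4Y$.

Now let $s<\frac14$. The domain $\{f>s\}$ contains $z_0$, and $h=0$ on $J_1$. By the maximum principle, $h\ge\frac14$ at some point of $L_s$. Since $h$ tends to zero at both ends of $L_s$, the variation of $h^2$ along $L_s$ is at least $\frac18$, and so $\int_{L_s}2h|\nabla h|\ge\frac18$. Multiplying by $s$ and using the coarea formula and \eqref{e-Y}, we obtain
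$$\frac1{256}=\int_0^{1/4}\frac s8\,ds\le\int_S2fh\,|\nabla f|\,|\nabla h|\le2\sqrt{YZ}\le4Y\le2C_{13}.$$
This proves \eqref{e-cond}.

\smallskip{\it Step 5.} Choose four edges of $\Pi$ lying on four different sides, and apply Step 4 to the corresponding points $t_j$. Let $I_a\subset J_1$ and $I_b\subset J_3$, or $I_a\subset J_2$ and $I_b\subset J_4$. Each of the two paths from $p_a$ to $p_b$ along $\Pi$ contains two of the chosen edges. Hence, $p_a$ and $p_b$ do not lie on a common side, and $X_{ab}>0$ by Step 1. Let $X_{\min}$ be the least positive number among all the $X_{ab}$. Every term of the sum in the right-hand side of \eqref{e-work} is nonnegative, so \eqref{e-cond} yields
$$\|\mu\|\cdot\sum_j|\lambda_j|\ \ge\ \pi\sum_{\{a,b\}}c_{ab}X_{ab}\ \ge\ \frac{\pi X_{\min}}{512}.$$
The numbers $\lambda_j$ and $X_{\min}$ depend only on $\Pi$, and the proposition follows.
\end{proof}

\end{document}
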